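\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\Gr}{\mathcal G}
\newcommand{\hr}{\mathfrak r}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stokes equations in simply connected domains]{A Calder\'on--Zygmund theory for the Stokes equations in arbitrary simply connected planar domains}
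\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Stokes equations with no-slip boundary conditions in a bounded simply connected planar domain, without any assumption on its boundary. We prove maximal regularity in $W^{1,p}$ for all $p$ in an open interval containing $[16/11,16/5]$, with a constant independent of the domain. For large $q$ we also determine the optimal fractional differentiability of the velocity in $L^q$, which is $1/2+2/q$. The proofs combine a pointwise comparison between the bi-Laplacian and the Laplacian with a packing estimate for boundary singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain and $\bfF:\Omega\to\R^{2\times2}$. We are concerned with the problem
\begin{align}\label{eq:stokes}
\Delta\bfu-\nabla\pi=-\Div\bfF,\quad \Div\bfu=0,\quad \bfu|_{\partial\Omega}=0,
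\end{align}
and ask how much must be known about $\partial\Omega$ to have
\begin{align}\label{eq:aim}
\|\nabla\bfu\|_{X(\Omega)}\lesssim\|\bfF\|_{X(\Omega)}.
\end{align}

The answer depends on $X$. For Campanato spaces, Breit \cite{Br} proves \eqref{eq:aim} when the derivatives of the boundary charts are small pointwise multipliers on $X$. For $X=L^p$ with arbitrary $1<p<\infty$, a $C^1$-boundary \cite{GSS} or sufficient Reifenberg flatness \cite{ByS} is enough. In Lipschitz domains the exponent has to be restricted: the estimate holds for $3/2\le p\le3$ in three dimensions \cite{BS} and for $4/3\le p\le4$ in the plane \cite{MW}. These results rest on flatness or on Rellich identities. They say nothing about branching slits, spirals or general fractal walls. For such domains one has sharp H\"older estimates \cite{KO,KKLO} and a recent monotonicity formula \cite{LLN}. These control the strength of a single singularity, whereas integrability of $\nabla\bfu$ also depends on the number of singularities. To our knowledge, \eqref{eq:aim} has been available in this generality only for the unspecified range $|p-2|<\varepsilon$ given by Gehring's lemma.

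For the Laplacian in simply connected domains the corresponding question is the conjecture of Brennan \cite{Bre}, with the range $4/3<p<4$; see also \cite{He}. Carleson and Makarov \cite{CM} proved its counterpart for large exponents, and the conjecture itself was recently settled in \cite{OA}, with a shorter proof in \cite{BIPS}. The Stokes system is not conformally invariant and does not preserve positivity. Its solutions can also be more singular than harmonic functions: at a corner of angle $3\pi/2$ the velocity behaves like $r^{0.544\ldots}$ rather than $r^{2/3}$.

Our main result, Theorem \ref{thm:main}, is that in \emph{every} bounded simply connected planar domain
\begin{align}\label{eq:main}
\|\nabla\bfu\|_{L^p(\Omega)}\le c\,\|\bfF\|_{L^p(\Omega)}\qquad\text{for }\ \tfrac{16}{11}\le p\le\tfrac{16}{5},
\end{align}
with an absolute constant $c$. It extends to finitely connected domains, and in John domains the pressure can be included (Corollary \ref{cor:conn}). The slit disc shows that \eqref{eq:main} fails for $p\ge4$. We expect it to hold for all $4/3<p<4$, but we do not prove this. For large exponents we do obtain a sharp result. Theorem \ref{thm:besov} states that, for all $q$ above an absolute threshold,
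\begin{align}\label{eq:besovintro}
\bfF\in L^q(\Omega)\quad\Longrightarrow\quad \bfu\in B^{1/2+2/q}_{q,\infty}(\R^2).
\end{align}
This is exactly the regularity of the flow around the tip of a slit. So on this scale no simply connected domain is worse than the slit disc, which is the analogue for \eqref{eq:stokes} of the Carleson--Makarov theorem.

We work with the stream function and use two new estimates. The first, Theorem \ref{thm:comparison}, bounds the square of a clamped function $\varphi$ pointwise by the Green potential of $|\varphi\,\Delta^2\varphi|$. It joins Miranda's subharmonic function \cite{Mi} with Ahlfors' proof of the Schwarz lemma \cite{Ah}, and it allows us to import Brennan's estimate at the price of a square root. That loss is the origin of the exponent $16/5$. The second, Theorem \ref{thm:packing}, limits the number of strong singularities. It starts from a monotone quantity in the spirit of \cite{KKLO,LLN}. If this quantity is almost constant at one boundary point, we show that it drops sharply at the neighbouring ones. An induction on scales turns this alternative into a summability estimate without loss.

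\section{Preliminaries}

\subsection{Conventions}
Constants hidden in $\lesssim$ and $\approx$ may depend on integrability exponents, but never on the domain. We identify $\R^2$ with $\mathbb C$, write $\D$ for the unit disc and set $B_r:=B_r(0)$. Unless stated otherwise, $\Omega$ is a bounded simply connected domain, so that $\R^2\setminus\Omega$ is connected. We put $d(x):=\dist(x,\R^2\setminus\Omega)$. We call $\Omega$ \emph{regular} if $\Omega=f(\D)$ with $f$ univalent in a neighbourhood of $\overline\D$.

\subsection{Function spaces}
The spaces $W^{2,p}_0(\Omega)$ and $W^{1,p}_{0,\Div}(\Omega)$ are the closures of $C_c^\infty(\Omega)$ and of the solenoidal test fields $C^\infty_{c,\Div}(\Omega)$. Their elements are extended by zero. A field $\bfu\in W^{1,p}_{0,\Div}(\Omega)$ solves \eqref{eq:stokes} if $\int(\nabla\bfu+\bfF):\nabla\bfv\dd x=0$ for all $\bfv\in C^\infty_{c,\Div}(\Omega)$.

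Since $\R^2\setminus\Omega$ is connected, $C^\infty_{c,\Div}(\Omega)=\nabla^\perp C_c^\infty(\Omega)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Hence \eqref{eq:stokes} means that $\bfu=\nabla^\perp\psi$ with $\psi\in W^{2,p}_0(\Omega)$ and
\begin{align}\label{eq:bih}
\int_\Omega\nabla^2\psi:\nabla^2\zeta\dd x=\int_\Omega\bfG:\nabla^2\zeta\dd x\qquad\text{for all }\zeta\in C_c^\infty(\Omega).
\end{align}
Here $\bfG$ is $\bfF$ multiplied by a fixed rotation, and the left-hand side equals $\int\Delta\psi\,\Delta\zeta\dd x$. For $p=2$ the solution is unique, and $T\bfG:=\nabla^2\psi$ is an orthogonal projection in $L^2(\R^2)$. If $f:\D\to\Omega$ is conformal and $r_k\uparrow1$, the regular domains $\Omega_k=f(r_k\D)$ exhaust $\Omega$, so the corresponding solutions $\psi_k$ converge to $\psi$ in $W^{2,2}(\R^2)$.

Let $\psi\in W^{2,2}_0(\Omega)$ and $y\in\partial\Omega$. Every circle around $y$ meets $\R^2\setminus\Omega$. Thus, for almost all $r>0$,
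\begin{align}\label{eq:circle}
\int_{\partial B_r(y)}\big(r^{-4}|\psi|^2+r^{-2}|\nabla\psi|^2\big)\dd\mathcal H^1\lesssim\int_{\partial B_r(y)}|\nabla^2\psi|^2\dd\mathcal H^1.
\end{align}
With Sobolev's embedding this gives
\begin{align}\label{eq:sup}
\sup_{B_\rho(y)}|\psi|\lesssim\rho\,\|\nabla^2\psi\|_{L^2(B_\rho(y))}.
\end{align}
If $\varphi\in W^{2,2}_0(\Omega)$ is biharmonic in $\Omega\cap U$ and $U'\Subset U$, testing with $\eta^4\varphi$ for a cut-off function $\eta$ yields Caccioppoli's inequality
\begin{align}\label{eq:cacc}
\|\varphi\|_{W^{2,2}(U')}\le c(U,U')\|\varphi\|_{L^2(U)}.
\end{align}

\subsection{Conformal maps}
For $x\in\Omega$ let $\Phi_x:\Omega\to\D$ be conformal with $\Phi_x(x)=0$. The Green function of $-\Delta$ is $\Gr(x,y)=-\frac1{2\pi}\log|\Phi_x(y)|$. The function $\hr:=(1-|\Phi_x|^2)/(2|\Phi_x'|)$ does not depend on the base point $x$. A direct computation and Koebe's theorem (see \cite[Chapter 1]{Po}) give
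\begin{align}\label{eq:liouville}
\Delta\log\hr=-\hr^{-2},\qquad d/2\le\hr\le2d.
\end{align}

The next result is Brennan's conjecture \cite{OA,BIPS}. Since we need a constant independent of the map, we include a proof. It is a version of the count of critical points in \cite{OA}, and we claim no novelty for it.

\begin{theorem}\label{thm:brennan}
Let $2<s<4$, let $f:\D\to\mathbb C$ be univalent and $\Phi=f^{-1}$. Then
\[
\int_{f(\D)}|\Phi'|^s\dd x=\int_\D|f'|^{2-s}\dd z\lesssim|f'(0)|^{2-s}.
\]
\end{theorem}

\begin{proof}
By Fatou's lemma we may assume that $\Omega=f(\D)$ is regular. For $k>1$ put $w:=(1-|\Phi|^2)^k$ and $g:=|\nabla w|$. On $\Omega\setminus\{f(0)\}$ define $N(x):=x-w\nabla w/g^2$ and $J:=\det\nabla N$. In the frame $\nu=\nabla w/g$, $\tau=\nu^\perp$ we have
\[
\nabla N=\mathbb I-\nu\otimes\nu-\frac w{g^2}(\mathbb I-2\nu\otimes\nu)\nabla^2w,\qquad g^4J=wg^2w_{\nu\nu}-w^2\det\nabla^2w,
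\]
where subscripts denote entries of $\nabla^2w$. In particular, $g^4J$ is bounded. From $2\det\nabla^2w=\Div(\operatorname{cof}(\nabla^2w)\nabla w)$ we get $\int w^2\det\nabla^2w\dd x=-\int wg^2w_{\tau\tau}\dd x$. There is no boundary term, because $w^2g|\nabla^2w|=O(d^{4k-3})$. Therefore
\begin{align}\label{eq:jac}
\int_\Omega g^4J\dd x=\int_\Omega wg^2\Delta w\dd x.
\end{align}

For $\xi\notin\partial\Omega$ consider $V(x):=w(x)/|x-\xi|$. Its critical points are the solutions of $N(x)=\xi$. At such a point $V=g$ and $\det\nabla^2\log V=-J|x-\xi|^{-4}$; the latter follows by differentiating $\nabla\log w=(x-N)/|x-N|^2$. Let $\xi$ be a regular value of $N$. As $\log V$ is superharmonic, each critical point is a maximum ($J<0$) or a saddle ($J>0$).

For a regular value $\lambda>0$ of $V$, the set $K=\{V\ge\lambda\}$ is compact in $\Omega$, and it contains $\xi$ if $\xi\in\Omega$. A bounded component of $\R^2\setminus K$ would lie in $\Omega$, which the minimum principle excludes. So the Euler characteristic of $K$ is its number of components, and this is at least $\mathbf 1_\Omega(\xi)$. By the Poincar\'e--Hopf theorem it also equals $\mathbf 1_\Omega(\xi)$ plus the number of maxima minus the number of saddles in $K$. Hence
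\[
\sum_{N(x)=\xi,\ g(x)>\lambda}\sgn J(x)\le0 .
\]
We integrate against $4\lambda^3\dd\lambda\dd\xi$. By Sard's theorem and the area formula, \eqref{eq:jac} is non-positive. In the variable $z=\Phi(x)$ this reads
\[
\int_\D(1-|z|^2)^{4k-4}\,|z|^2\,(k|z|^2-1)\,|f'|^{-2}\dd z\le0.
\]
Koebe's distortion theorem on $\{2k|z|^2\le k+1\}$ now gives $\int_\D(1-|z|^2)^{4k-4}|f'|^{-2}\dd z\le c(k)|f'(0)|^{-2}$. H\"older's inequality concludes the proof if we choose $k$ with $(4k-4)(s-2)<4-s$.
\end{proof}

\begin{lemma}\label{lem:green}
Let $2<s<4$, $0<\delta\le1/4$, and let $S\subset\{y\in\Omega\cap B_2:d(y)<\delta\}$ be measurable. Then
\begin{align}
\int_S\Gr(x,y)\dd y&\lesssim\delta^2\log(1/\delta)&&\text{for all }x\in\Omega,\label{eq:near}\\
\int_S\Gr(x,y)\dd y&\lesssim\delta\,|S|^{1-1/s}&&\text{for all }x\in\Omega\setminus B_3.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
The points with $\Gr(x,y)\le\delta^2$ contribute at most $\delta^2|B_2|$ to \eqref{eq:near}. For the others we use $1\le4\delta^2\hr^{-2}$ on $S$ and substitute $z=\Phi_x(y)$. Their contribution is at most a multiple of
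\[
\delta^2\int_{|z|<\exp(-2\pi\delta^2)}\frac{\log(1/|z|)}{(1-|z|^2)^2}\dd z\lesssim\delta^2\log(1/\delta).
\]

Now let $x\notin B_3$ and $y\in S$, so that $|x-y|\ge1\ge d(y)$. Koebe's growth theorem shows $|\Phi_x(y)|=|\Phi_y(x)|\gtrsim1$. Consequently
\[
\Gr(x,y)\lesssim1-|\Phi_x(y)|^2\le4\delta|\Phi_x'(y)|.
\]
By H\"older's inequality it remains to prove $\int_S|\Phi_x'|^s\dd y\lesssim1$. Note that $|\Phi_x'(x)|\le1/d(x)$. If $d(x)\ge1/2$, Theorem \ref{thm:brennan} applies directly. Otherwise take $\xi\in\partial\Omega$ with $|x-\xi|=d(x)$, and apply the theorem to the image of $\Omega$ under $y\mapsto1/(y-\xi)$. This gives
\[
\int_\Omega|\Phi_x'(y)|^s|y-\xi|^{2s-4}\dd y\lesssim\big(|\Phi_x'(x)|\,d(x)^2\big)^{s-2}\le1,
\]
and $|y-\xi|\ge1/2$ on $S$.
\end{proof}

\section{The Stokes equations near a boundary point}

Throughout this section $\Omega$ is regular. Its smoothness is used only to justify computations. We study stream functions of flows that are unforced near a boundary point, normalised by
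\begin{align}\label{eq:local}
0\in\partial\Omega,\quad\psi\in W^{2,2}_0(\Omega),\quad\Delta^2\psi=0\ \text{ in }\Omega\cap B_8,\quad\|\nabla^2\psi\|_{L^2(B_8)}\le1.
\end{align}
We estimate $\psi$ in two ways on the layers $S_\delta:=\{x\in\Omega\cap B_2:d(x)<\delta\}$.

\subsection{Comparison estimates}

\begin{theorem}\label{thm:comparison}
Let $f\in L^2(\Omega)$ and let $\varphi\in W^{2,2}_0(\Omega)$ solve $\Delta^2\varphi=f$. Then, for all $x\in\Omega$,
\begin{align}\label{eq:comparison}
|\varphi(x)|^2\le4\,d(x)^2\int_\Omega\Gr(x,y)\,|\varphi(y)f(y)|\dd y.
\end{align}
\end{theorem}

\begin{proof}
Both sides are continuous with respect to $f\in L^2(\Omega)$. So we may take $f\in C_c^\infty(\Omega)$, and then $\varphi\in C^\infty(\overline\Omega)$. Denote the integral in \eqref{eq:comparison} by $H(x)$. It is of class $C^2$, since $|\varphi f|$ is Lipschitz. Miranda's function $P:=|\nabla\varphi|^2-\varphi\Delta\varphi$ vanishes on $\partial\Omega$, and in two dimensions
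\[
\Delta P=2|\nabla^2\varphi|^2-(\Delta\varphi)^2-\varphi f\ge-|\varphi f|=\Delta H.
\]
Hence $P\le H$.

Write $\Omega=F(\D)$ with $F$ univalent near $\overline\D$. For $R>1$ close to $1$, let $\hr_R$ be the function $\hr$ of the larger domain $F(R\D)$. For $\varepsilon>0$ the quotient $|\varphi|/(\hr_R\sqrt{H+\varepsilon})$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Unless $\varphi\equiv0$, it has a positive interior maximum. Since $\log(H+\varepsilon)$ is superharmonic, at this point \eqref{eq:liouville} gives
\[
-\frac P{\varphi^2}=\Delta\log|\varphi|\le\Delta\log\hr_R+\tfrac12\Delta\log(H+\varepsilon)\le-\frac1{\hr_R^2}.
\]
So $\varphi^2\le\hr_R^2P\le\hr_R^2H$ there, and the maximum is at most $1$. Letting $\varepsilon\downarrow0$ and $R\downarrow1$ we obtain $\varphi^2\le\hr^2H\le4d^2H$ in $\Omega$.
\end{proof}

\begin{corollary}\label{cor:weak}
Assume \eqref{eq:local}. Let $4/3<b<8/5$, $0<\delta\le1/4$ and $L:=\sqrt{\log(1/\delta)}$. Then, for all $\lambda>0$,
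\begin{align}\label{eq:weak}
\big|\{x\in S_\delta:|\psi(x)|>\lambda\delta^{3/2}\}\big|\lesssim(L\delta/\lambda)^b.
\end{align}
\end{corollary}

\begin{proof}
Write $b=2s/(s+1)$ with $2<s<4$, and let $S$ be the set in \eqref{eq:weak}. Let $\varphi\in W^{2,2}_0(\Omega)$ solve $\Delta^2\varphi=\mathbf 1_S\sgn\psi$, and put $m:=\sup_S|\varphi|$. By \eqref{eq:comparison} and \eqref{eq:near} we have $m^2\lesssim\delta^4L^2m$, that is, $m\lesssim\delta^4L^2$. A second use of \eqref{eq:comparison}, now with \eqref{eq:far}, yields
\begin{align}\label{eq:phifar}
|\varphi|^2\lesssim L^2\delta^5|S|^{1-1/s}\qquad\text{in }B_6\setminus B_3.
\end{align}
Fix $\eta\in C_c^\infty(B_5)$ with $\eta=1$ on $B_4$. Testing the equation for $\varphi$ with $\eta\psi$ and that for $\psi$ with $\eta\varphi$, we find
\[
\int_S|\psi|\dd x=\int\big(\nabla^2\varphi:\nabla^2(\eta\psi)-\nabla^2\psi:\nabla^2(\eta\varphi)\big)\dd x\lesssim\|\psi\|_{W^{2,2}(B_5)}\|\varphi\|_{W^{2,2}(B_5\setminus B_4)},
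\]
because the integrand vanishes outside $B_5\setminus B_4$. The first factor is bounded by \eqref{eq:circle}. For the second we use \eqref{eq:cacc} and \eqref{eq:phifar}. Thus $\lambda\delta^{3/2}|S|\lesssim L\delta^{5/2}|S|^{(s-1)/(2s)}$, which is \eqref{eq:weak}.
\end{proof}

\subsection{Decay estimates}
Assume \eqref{eq:local} and fix $y\in\partial\Omega\cap B_3$. We write $x=y+e^{t+i\theta}$ and $r=e^t$. A branch of $\log(x-y)$ maps $\Omega$ onto a set $\Sigma$ in the $(t,\theta)$-plane whose translates by $(0,2\pi j)$, $j\in\mathbb Z$, are disjoint. Define
\[
v(t,\theta+2\pi j):=(-1)^je^{-3t/2}\psi(y+e^{t+i\theta})\qquad\text{for }(t,\theta)\in\Sigma,
\]
and $v:=0$ elsewhere. Approximating $\psi$ by test functions shows $v\in W^{2,2}_{\rm loc}(\R^2)$. As $v$ is antiperiodic in $\theta$, it has an expansion $v=\sum_kv_k(t)e^{ik\theta}$ over $k\in\mathbb Z+\frac12$. We set
\begin{align*}
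a_y(t)&:=\sum_k\Big(|v_k''|^2+(2k^2+\tfrac12)|v_k'|^2+(k^2-\tfrac14)(k^2-\tfrac94)|v_k|^2\Big),\\
n_y(t)&:=\sum_k(k^2+\tfrac34)|v_k|^2.
\end{align*}
All terms are non-negative, because $k$ is a half-integer. Pointwise we have
\begin{align}\label{eq:pointwise}
\sum_{j+l\le2}|\partial_t^j\partial_\theta^lv|\approx\sum_{j\le2}r^{j-3/2}|\nabla^j\psi|.
\end{align}
So Parseval's identity and \eqref{eq:circle} give, for almost all $t$,
\begin{align}\label{eq:an}
a_y(t)+n_y(t)\approx\int_{\partial B_r(y)}|\nabla^2\psi|^2\dd\mathcal H^1.
\end{align}
Since $\psi$ is smooth up to $\partial\Omega$ near $y$, this is $O(e^t)$ as $t\to-\infty$. Finally, let
\begin{gather*}
E_y(\rho):=\frac1\rho\int_{B_\rho(y)}|\nabla^2\psi|^2\dd x,\qquad M_y(\rho):=\int_{-\infty}^{\log\rho}a_y\dd t,\\
D_y(\rho):=\int_{-\infty}^{\log\rho}\Big(1-\frac{e^t}\rho\Big)a_y\dd t.
\end{gather*}
Both $M_y$ and $D_y$ are non-decreasing. The following lemma is a variant of the known one-point estimates \cite{KKLO,LLN}.

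\begin{lemma}\label{lem:mono}
For $0<\rho\le2$ we have
\[
M_y(\rho/2)\lesssim E_y(\rho),\qquad n_y(\log\rho)+E_y(\rho)\lesssim M_y(\rho).
\]
In particular, for $0<\rho\le1$,
\begin{align}\label{eq:DE}
E_y(\rho/2)\lesssim M_y(\rho/2)\le2D_y(\rho)\le2M_y(\rho)\lesssim E_y(2\rho).
\end{align}
\end{lemma}

\begin{proof}
We omit the index $y$. On the $k$-th mode of $v$, the expression $r^{5/2}\Delta^2\psi$ corresponds to the operator
\[
\big((\partial_t-\tfrac12)^2-k^2\big)\big((\partial_t+\tfrac32)^2-k^2\big)
=\partial_t^4+2\partial_t^3-(2k^2+\tfrac12)\partial_t^2-(2k^2+\tfrac32)\partial_t+(k^2-\tfrac14)(k^2-\tfrac94).
\]
For $\chi\in C_c^\infty(\R)$, integration by parts therefore gives
\begin{align}\label{eq:identity}
\frac1{2\pi}\int\Delta\psi\,\Delta\Big(\frac{\chi(t)\psi}r\Big)\dd x=\int\chi a\dd t+\int\chi'n\dd t+\mathcal R,
\end{align}
where
\[
\mathcal R=\sum_k\int\Big((3\chi'-2\chi'')|v_k'|^2+\big(\tfrac12\chi'''-\chi''-(k^2+\tfrac14)\chi'\big)'\,|v_k|^2\Big)\dd t.
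\]
This holds first for $\psi\in C_c^\infty(\Omega)$, and then for $\psi\in W^{2,2}_0(\Omega)$ by density. For our $\psi$ the left-hand side vanishes whenever $\chi=0$ for $t\ge\log2$. By the decay of $a+n$ at $-\infty$, the right-hand side then vanishes also for cut-off functions which equal $1$ near $-\infty$.

Let $I=[\log(\rho/2),\log\rho]$. Take for $\chi$ a translate of a fixed non-increasing function, equal to $1$ to the left of $I$ and to $0$ to its right. One more integration by parts shows $|\mathcal R|\lesssim\int_I(a+\sqrt{an})\dd t$. So \eqref{eq:identity} and \eqref{eq:an} imply
\[
M(\rho/2)\lesssim\int_I(a+n)\dd t\lesssim E(\rho).
\]
Since $\chi'\le0$ has integral $-1$, \eqref{eq:identity} also implies
\[
\min_In\lesssim M(\rho)+\Big(M(\rho)\max_In\Big)^{1/2}.
\]
Moreover $|(\sqrt n)'|\le\sqrt a$, whence $\max_In\lesssim\min_In+M(\rho)$. Young's inequality yields $n(\log\rho)\lesssim M(\rho)$. Using this at all radii $r\le\rho$ in \eqref{eq:an}, we get $E(\rho)\lesssim M(\rho)$.
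\end{proof}

The next lemma describes how different boundary points interact.

\begin{lemma}\label{lem:two}
There is an absolute constant $c_0\ge1$ with the following property. Let $0<\rho\le1$ and $y,y'\in\partial\Omega\cap B_3$ with $\rho/16\le|y-y'|\le\rho/4$. If $D_y(\rho/2)\ge(1-\varepsilon)D_y(\rho)$ for some $0\le\varepsilon\le1/18$, then
\[
D_{y'}(\tau\rho)\le c_0\Big(\tau+\frac\varepsilon\tau\Big)D_{y'}(\rho)\qquad\text{for all }0<\tau\le\tfrac1{64}.
\]
\end{lemma}

\begin{proof}
We have $D_y(\rho)-D_y(\rho/2)\ge\int_{\{e^t<\rho/2\}}(e^t/\rho)\,a_y\dd t$. Hence
\begin{align}\label{eq:small}
M_y(\rho/2)-M_y(\sigma\rho)\le\frac\varepsilon\sigma D_y(\rho)\qquad\text{for }0<\sigma<\tfrac12.
\end{align}
The choice $\sigma=1/8$ gives $(1-\varepsilon)D_y(\rho)\le M_y(\rho/2)\le M_y(\rho/8)+8\varepsilon D_y(\rho)$. By Lemma \ref{lem:mono},
\begin{align}\label{eq:yy}
D_y(\rho)\le2M_y(\rho/8)\lesssim E_y(\rho/4)\lesssim E_{y'}(\rho/2)\lesssim D_{y'}(\rho).
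\end{align}

We now use the coordinates centred at $y$. The ball $B'=B_{2\tau\rho}(y')$ lies in the annulus $\rho/32\le r\le\rho/2$. Split $v=v^\flat+v^\sharp$, where $v^\flat$ consists of the four modes with $|k|\le3/2$. By \eqref{eq:pointwise},
\[
r^{1/2}|\nabla^2\psi|\lesssim\sum_{l\le2}|\partial_\theta^lv^\flat|+w,\qquad
w:=|\partial_tv|+|\partial_t^2v|+|\partial_t\partial_\theta v|+\sum_{l\le2}|\partial_\theta^lv^\sharp|.
\]
On the annulus the terms with $v^\flat$ are bounded pointwise by a multiple of $n_y(t)^{1/2}\lesssim D_y(\rho)^{1/2}$. Furthermore, $\int_0^{2\pi}w^2\dd\theta\lesssim a_y(t)$. Using \eqref{eq:small} with $\sigma=1/32$ we obtain
\[
\int_{B'}|\nabla^2\psi|^2\dd x\lesssim\frac{|B'|}\rho D_y(\rho)+\rho\big(M_y(\rho/2)-M_y(\rho/32)\big)\lesssim\rho(\tau^2+\varepsilon)D_y(\rho).
\]
Since $D_{y'}(\tau\rho)\lesssim E_{y'}(2\tau\rho)$, the claim follows from \eqref{eq:yy}.
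\end{proof}

\begin{theorem}\label{thm:packing}
There is an absolute constant $q_0\ge10$ such that the following holds under \eqref{eq:local} for all $q_0\le q<\infty$. If $\delta=2^{-i}\le1$ and the points of $Y\subset\partial\Omega\cap B_3$ have mutual distance at least $\delta/4$, then
\begin{align}\label{eq:packing}
\sum_{y\in Y}D_y(\delta)^{q/2}\lesssim1.
\end{align}
Moreover, for $\delta=2^{-i}\le1/4$,
\begin{align}\label{eq:layer}
\|\psi\|_{L^q(S_\delta)}\lesssim\delta^{3/2+2/q}.
\end{align}
\end{theorem}

\begin{proof}
We first fix the constants. Let $c_1$ be such that, for $0<\tau\le1/2$, each planar set of diameter at most $\ell$ splits into at most $c_1\tau^{-2}$ sets of diameter at most $\tau\ell$. Choose $\tau_0=2^{-j_0}\le1/64$, and then $q_0\ge10$, such that
\[
2c_0\tau_0\le1,\qquad c_1(2c_0)^5\tau_0\le\tfrac14,\qquad4c_1(1-\tau_0^2)^{q_0/2}\le1.
\]
Put $\mu=q/2\ge5$ and discard the points with $D_y(\delta)=0$. For $X\subset Y$ let
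\[
Z(X,\rho):=\sum_{y\in X}\Big(\frac{D_y(\delta)}{D_y(\rho)}\Big)^\mu.
\]
For $0\le j\le i$ let $Z_j$ be the maximum of $Z(X,\rho)$ over all $\rho\in\{\delta,2\delta,\dots,2^j\delta\}$ and all $X\subset Y$ with $\diam X\le\rho/4$. Each term in the sum is at most $1$, so $Z_j\lesssim4^j$. We claim that
\begin{align}\label{eq:rec}
Z_j\le(1+4^{-j})Z_{j-1}\qquad\text{for }j_0\le j\le i.
\end{align}

Let $\rho=2^j\delta$, and let $X\neq\emptyset$ have diameter at most $\rho/4$. Define
\[
\varepsilon:=\min_{y'\in X}\Big(1-\frac{D_{y'}(\rho/2)}{D_{y'}(\rho)}\Big),
\]
and let the minimum be attained at $y$. Then $Z(X',\rho)\le(1-\varepsilon)^\mu Z(X',\rho/2)$ for every $X'\subset X$.

If $\varepsilon>\tau_0^2$, we split $X$ into at most $4c_1$ sets of diameter at most $\rho/8$. This gives
\[
Z(X,\rho)\le4c_1(1-\tau_0^2)^\mu Z_{j-1}\le Z_{j-1}.
\]

If $\varepsilon\le\tau_0^2$, let $\tau$ be the smallest integer power of $2$ with $\tau\ge\max\{\sqrt\varepsilon,2^{-j}\}$. Then $\tau\le\tau_0$ and $\tau^2\le4\varepsilon+4^{-j}$. The set $X'=X\cap B_{\rho/16}(y)$ has diameter at most $\rho/8$, so
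\[
Z(X',\rho)\le(1-\varepsilon)Z_{j-1}.
\]
For $y'\in X\setminus X'$, Lemma \ref{lem:two} gives $D_{y'}(\tau\rho)\le2c_0\tau D_{y'}(\rho)$. We split $X\setminus X'$ into at most $c_1\tau^{-2}$ sets of diameter at most $\tau\rho/4$. Since $\delta\le\tau\rho\le\rho/2$, it follows that
\[
Z(X\setminus X',\rho)\le c_1\tau^{-2}(2c_0\tau)^5Z_{j-1}\le\tfrac14\tau^2Z_{j-1}\le(\varepsilon+4^{-j})Z_{j-1}.
\]
Adding the two bounds proves \eqref{eq:rec}.

Consequently $Z_i\lesssim1$. The set $Y$ is a union of boundedly many sets of diameter at most $1/4$, and $D_y(1)\lesssim1$ by \eqref{eq:DE}. This proves \eqref{eq:packing}.

For \eqref{eq:layer} let $Y$ be a maximal $\delta$-separated subset of $\partial\Omega\cap B_3$. The balls $B_{2\delta}(y)$, $y\in Y$, cover $S_\delta$. On such a ball, \eqref{eq:sup} and \eqref{eq:DE} give $|\psi|^2\lesssim\delta^3D_y(4\delta)$. It remains to apply \eqref{eq:packing} at the scale $4\delta$.
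\end{proof}

\subsection{Reverse H\"older estimates}

\begin{corollary}\label{cor:RH}
There is an absolute constant $p_*>16/5$ such that \eqref{eq:local} implies $\|\nabla^2\psi\|_{L^{p_*}(B_1)}\lesssim1$.
\end{corollary}

\begin{proof}
Let $4/3<b<8/5$, $2<p<q_0$ and $\delta=2^{-i}\le1/4$. By \eqref{eq:weak} and \eqref{eq:layer}, the distribution function of $\delta^{-3/2}|\psi|$ on $S_\delta$ is bounded by a multiple of $\min\{(L\delta)^b\lambda^{-b},\delta^2\lambda^{-q_0}\}$. We integrate against $\lambda^{p-1}\dd\lambda$. With $\vartheta=(p-b)/(q_0-b)$ this gives
\[
\delta^{-2p}\int_{S_\delta}|\psi|^p\dd x\lesssim\delta^{-p/2}(L\delta)^{b(1-\vartheta)}\delta^{2\vartheta}\le\delta^\gamma\log(1/\delta),\qquad\gamma:=b-\frac p2+\vartheta(2-b).
\]
At $(b,p)=(8/5,16/5)$ we have $\gamma=2\vartheta/5>0$. By continuity we can fix $b<8/5$ and $p=p_*>16/5$ with $\gamma>0$. We sum over $\delta$ and use \eqref{eq:sup} where $d\ge1/4$. The result is
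\[
\int_{\Omega\cap B_2}d^{-2p}|\psi|^p\dd x\lesssim1.
\]
For $x\in\Omega\cap B_1$, the interior estimate for biharmonic functions reads
\[
|\nabla^2\psi(x)|^p\lesssim d(x)^{-2p-2}\int_{B_{d(x)/2}(x)}|\psi|^p\dd y.
\]
Integrating in $x$ and applying Fubini's theorem completes the proof.
\end{proof}

\section{The Stokes equations in arbitrary domains}

\subsection{Estimates in Lebesgue spaces}
We pass from local to global estimates with the following special case of a theorem of Shen \cite[Theorem 3.1]{Sh}. Let $T$ be a sublinear operator bounded on $L^2(\R^2)$, and let $p_*>2$ and $\alpha_2>\alpha_1>1$. Suppose that
\begin{align}\label{eq:shen}
\Big(\frac1{|B|}\int_B|Tf|^{p_*}\dd x\Big)^{1/p_*}\le c\,\Big(\frac1{|B|}\int_{\alpha_1B}|Tf|^2\dd x\Big)^{1/2}
\end{align}
for all balls $B$ and all bounded $f$ with compact support outside $\alpha_2B$. Then $T$ is bounded on $L^p(\R^2)$ for $2<p<p_*$. The bound depends only on $p,p_*,\alpha_1,\alpha_2,c$ and the $L^2$-norm of $T$.

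\begin{theorem}\label{thm:main}
Let $p_*>16/5$ be the absolute constant from Corollary \ref{cor:RH}, and let $p_*/(p_*-1)<p<p_*$. Let $\Omega\subset\R^2$ be any bounded simply connected domain and $\bfF\in L^p(\Omega)$. Then \eqref{eq:stokes} has a unique solution $\bfu\in W^{1,p}_{0,\Div}(\Omega)$, and
\[
\|\nabla\bfu\|_{L^p(\Omega)}\le c(p)\,\|\bfF\|_{L^p(\Omega)}.
\]
The constant does not depend on $\Omega$.
\end{theorem}

\begin{proof}
We treat the equivalent problem \eqref{eq:bih}. Let first $\Omega$ be regular and $p>2$. Suppose that $\bfG$ vanishes on $27B$, where $B$ has radius $r$. If $2B\cap\partial\Omega=\emptyset$, then \eqref{eq:shen} for $T\bfG=\nabla^2\psi$ is either trivial or an interior estimate. Otherwise pick $y\in2B\cap\partial\Omega$. Then $B\subset B_{3r}(y)$ and $B_{24r}(y)\subset26B$. So Corollary \ref{cor:RH}, translated and rescaled, gives \eqref{eq:shen} with $\alpha_1=26$. Shen's theorem, applied to each entry of $\bfG$, yields $\|\nabla^2\psi\|_{L^p}\lesssim\|\bfG\|_{L^p}$. As $\partial\Omega$ is smooth, $\psi\in W^{2,p}_0(\Omega)$.

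For general $\Omega$, the solutions $\psi_k$ in the exhausting regular domains are thus bounded in $W^{2,p}_0(\Omega)$. Their limit $\psi$ belongs to this space and satisfies the same estimate.

Since $T$ is symmetric, duality gives the estimate for $p<2$ and $\bfG\in L^2(\Omega)$. Existence for $\bfG\in L^p(\Omega)$ follows by density.

For uniqueness let $\psi\in W^{2,p}_0(\Omega)$ solve \eqref{eq:bih} with $\bfG=0$. Given $\bfH\in L^{p'}(\Omega)$, let $\zeta\in W^{2,p'}_0(\Omega)$ be a solution with forcing $\bfH$. Then $\int\bfH:\nabla^2\psi\dd x=\int\nabla^2\zeta:\nabla^2\psi\dd x=0$. Hence $\psi=0$.
\end{proof}

Interpolation between $p=16/11$ and $p=16/5$ gives the absolute constant in \eqref{eq:main}.

\begin{corollary}\label{cor:conn}
Let $\Omega\subset\R^2$ be a bounded domain whose complement has finitely many components, none of them a point. Let $p$ be as in Theorem \ref{thm:main} and $\bfF\in L^2(\Omega)\cap L^p(\Omega)$. Then the solution $\bfu\in W^{1,2}_{0,\Div}(\Omega)$ of \eqref{eq:stokes} satisfies
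\[
\|\nabla\bfu\|_{L^p(\Omega)}\le c(p,\Omega)\|\bfF\|_{L^p(\Omega)}.
\]
If $\Omega$ is also a John domain, the same bound holds for the pressure, normalised to have mean zero.
\end{corollary}

\begin{proof}
By duality it suffices to estimate $\nabla\bfu$ for $p>2$. Let $K_j$ be the components of the complement. We have $\bfu=\nabla^\perp\psi$, where $\psi$ is a $W^{2,2}$-limit of smooth functions that are constant near each $K_j$ and zero near the unbounded one. The constants converge to numbers $\kappa_j$.

Cover $\overline\Omega$ by finitely many balls $B$, so small that $2B$ meets at most one $K_j$ and contains none. The complement of $\Omega\cap2B$ is then connected, so the components of $\Omega\cap2B$ are simply connected. Take $\eta\in C_c^\infty(2B)$ with $\eta=1$ on $B$. Put $\tilde\psi=\eta(\psi-\kappa_j)$ if $2B$ meets $K_j$, and $\tilde\psi=\eta\psi$ if $2B\subset\Omega$. Then $\tilde\psi\in W^{2,2}_0(\Omega\cap2B)$. For $\zeta\in C_c^\infty(\Omega\cap2B)$ we test the equation with $\eta\zeta$ and obtain
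\begin{align*}
\Big|\int\nabla^2\tilde\psi:\nabla^2\zeta\dd x\Big|&\le c\big(\|\bfF\|_{L^p}+\|\psi\|_{W^{1,p}}\big)\|\zeta\|_{W^{2,p'}}+c\|\nabla^2\psi\|_{L^2}\|\zeta\|_{W^{1,2}}\\
&\le c\|\bfF\|_{L^p}\|\nabla^2\zeta\|_{L^{p'}},
\end{align*}
by Sobolev's embedding and the energy estimate. By the Hahn--Banach theorem, $\tilde\psi$ solves \eqref{eq:bih} with a forcing whose $L^p$-norm is at most $c\|\bfF\|_{L^p}$. We apply Theorem \ref{thm:main} in each component and add the $p$-th powers. This is possible because its constant does not depend on the component.

In a John domain, every $g\in C_c^\infty(\Omega)$ with mean zero equals $\Div\bfv$ for some $\bfv\in C_c^\infty(\Omega)$ with $\|\nabla\bfv\|_{L^{p'}}\le c\|g\|_{L^{p'}}$; see \cite[Theorem 5.2]{DRS}. The pressure estimate follows from $\langle\pi,g\rangle=\int(\nabla\bfu+\bfF):\nabla\bfv\dd x$.
\end{proof}

\begin{remark}
(a) Take $\bfG=f\,\mathbb I$ in \eqref{eq:bih}. Then $f-\Delta\psi$ is the orthogonal projection of $f$ onto the harmonic functions in $L^2(\Omega)$. So the harmonic Bergman projection of every bounded simply connected domain is bounded on $L^p$ for $16/11\le p\le16/5$, uniformly in the domain.

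(b) In the domains of Corollary \ref{cor:conn}, every weak solution $\bfu\in W^{1,2}_{0,\Div}(\Omega)$ of the steady Navier--Stokes equations with $\bfF\in L^p(\Omega)$, $2\le p<p_*$, has $\nabla\bfu\in L^p(\Omega)$. Indeed, $\bfu\otimes\bfu\in L^p(\Omega)$ can be absorbed into the forcing.
\end{remark}

\subsection{Estimates in Besov spaces}

\begin{theorem}\label{thm:besov}
Let $q_0\le q<\infty$, with the absolute constant $q_0$ from Theorem \ref{thm:packing}. Let $\Omega\subset\R^2$ be any bounded simply connected domain and $\bfF\in L^q(\Omega)$. Then the solution $\bfu\in W^{1,2}_{0,\Div}(\Omega)$ of \eqref{eq:stokes} satisfies
\begin{align}\label{eq:besov}
\sup_{h\ne0}\frac{\|\bfu(\cdot+h)-\bfu\|_{L^q(\R^2)}}{|h|^{1/2+2/q}}\le c(q)\,(\diam\Omega)^{1/2-2/q}\,\|\bfF\|_{L^q(\Omega)}.
\end{align}
\end{theorem}

\begin{proof}
By scaling, exhaustion and Fatou's lemma we may assume that $\Omega$ is regular, $\diam\Omega\le1$ and $\|\bfG\|_{L^q}\le1$. We first show that
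\begin{align}\label{eq:global}
\|\psi\|_{L^q(\{d<\delta\})}\lesssim\delta^{3/2+2/q}\qquad\text{for }\delta=2^{-i}\le1.
\end{align}
For a dyadic square $Q$, let $\psi_Q\in W^{2,2}_0(\Omega)$ solve \eqref{eq:bih} with forcing $\bfG\mathbf 1_{70Q}$. Let $Q_j(x)$ be the dyadic square of side $2^{-j}$ containing $x\in\Omega$. Since $\psi_{Q_0(x)}=\psi$,
\begin{align}\label{eq:tele}
\psi(x)=\psi_{Q_i(x)}(x)+\sum_{j=1}^i\big(\psi_{Q_{j-1}(x)}-\psi_{Q_j(x)}\big)(x).
\end{align}

Suppose that $Q$ has side $r=2^{-j}\ge\delta$, has parent $\widehat Q$, and meets $\Omega\cap\{d<\delta\}$. Then there is $y\in\partial\Omega$ with $Q\subset B_{3r}(y)$ and $B_{32r}(y)\subset70Q$. The function $w=\psi_{\widehat Q}-\psi_Q$ is biharmonic in $\Omega\cap B_{32r}(y)$. We apply \eqref{eq:layer}, rescaled by the factor $4r$, followed by the energy estimate:
\[
\|w\|_{L^q(Q\cap\{d<\delta\})}\lesssim\delta^{3/2+2/q}r^{-1/2}\|\nabla^2w\|_{L^2}\lesssim\delta^{3/2+2/q}r^{1/2-2/q}\|\bfG\|_{L^q(70\widehat Q)}.
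\]
For $r=\delta$, the same bound holds for $w=\psi_Q$ by \eqref{eq:sup}. The squares $70\widehat Q$ of one generation have bounded overlap. Hence the term of \eqref{eq:tele} belonging to generation $j$ has norm at most $c\,\delta^{3/2+2/q}2^{-j(1/2-2/q)}$ in $L^q(\{d<\delta\})$. As $q>4$, summation over $j$ gives \eqref{eq:global}.

Put $\sigma=1/2+2/q<1$. On a ball $B\subset\Omega$ of radius $r$ we have the interior estimate
\[
r\|\nabla^2\psi\|_{L^q(\frac12B)}+\|\nabla\psi\|_{L^q(\frac12B)}\lesssim r\|\bfG\|_{L^q(B)}+r^{-1}\|\psi\|_{L^q(B)}.
\]
Covering $A_\delta=\{\delta/2\le d<\delta\}$ by such balls with $r\approx\delta$ and using \eqref{eq:global}, we obtain
\[
\delta\|\nabla\bfu\|_{L^q(A_\delta)}+\|\bfu\|_{L^q(A_\delta)}\lesssim\delta^\sigma.
\]
Finally, we distinguish between $d(x)\ge2|h|$ and $d(x)<2|h|$. This gives
\begin{align*}
\|\bfu(\cdot+h)-\bfu\|_{L^q(\R^2)}&\le|h|\,\|\nabla\bfu\|_{L^q(\{d\ge|h|\})}+2\|\bfu\|_{L^q(\{d<3|h|\})}\\
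&\lesssim|h|\sum_{\delta>|h|}\delta^{\sigma-1}+\sum_{\delta<6|h|}\delta^\sigma\lesssim|h|^\sigma,
\end{align*}
where the sums run over dyadic $\delta\le1$.
\end{proof}

\begin{remark}
The order $1/2+2/q$ in \eqref{eq:besov} cannot be increased. Let $\Omega=\D\setminus(-1,0]$ and
\[
\psi=\eta(r)\,r^{3/2}\cos^3(\theta/2),\qquad|\theta|<\pi,
\]
where $\eta$ is smooth, equal to $1$ near $0$ and to $0$ near $1$. Then $\psi\in W^{2,2}_0(\Omega)$ is biharmonic near the origin, and $\Delta^2\psi$ is bounded in $\Omega$. So \eqref{eq:bih} holds with a bounded $\bfG$, namely $\mathbb I$ times the Newtonian potential of $\mathbf 1_\Omega\Delta^2\psi$. The velocity is homogeneous of degree $1/2$ near the origin. Since $B^\sigma_{q,\infty}(\R^2)$ embeds into $C^{0,\sigma-2/q}$ for $2/q<\sigma<1$, the velocity lies in no such space with $\sigma>1/2+2/q$. Moreover, $\nabla\bfu\notin L^4(\Omega)$, so necessarily $p_*\le4$ in Theorem \ref{thm:main}.
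\end{remark}

\end{document}
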